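\documentclass[11pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathscr{P}}}
\newcommand{\QQ}{{\mathscr{Q}}}
\newcommand{\CC}{{\mathscr{C}}}
\newcommand{\Bi}{{\mathscr{B}i}}
\newcommand{\qBi}{{q\mathscr{B}i}}
\newcommand{\B}{{\mathbf{B}}}
\newcommand{\D}{{\mathbf{D}}}
\newcommand{\G}{{\mathbf{G}}}
\newcommand{\J}{{\mathbf{J}}}
\newcommand{\LL}{{\mathbf{L}}}
\newcommand{\GC}{{\mathbf{GC}}}
\newcommand{\oo}{{\mathfrak{o}}}
\newcommand{\ac}{{\textup{!`}}}
\newcommand{\Lie}{{\mathscr{L}ie}}
\newcommand{\Ass}{{\mathscr{A}ss}}
\newcommand{\Com}{{\mathscr{C}om}}
\newcommand{\Pois}{{\mathscr{P}ois}}
\newcommand{\Perm}{{\mathscr{P}erm}}
\def\k{{\Bbbk}}

\begin{document}
\title{KOSZUL DUALITY FOR BIALGEBRAS OVER A CYCLIC OPERAD}
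\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manin triples over a quadratic cyclic operad $\PP$ are governed by a
dioperad. We express the homology of its cobar complex in terms of
$\PP$, and deduce a necessary and sufficient condition for Koszulity.
The condition holds for many classical operads, but not for all Koszul
operads. For quasi-bialgebras no condition is needed, and we determine
exactly when their resolution remains a resolution of the properad.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Gan \cite{Ga} developed Koszul duality for dioperads and proved that
the dioperad of Lie bialgebras is Koszul. The same is true of the
properad, by Markl-Voronov \cite{MaV} and Vallette \cite{Va}.
A Lie bialgebra is a Manin triple, and Manin triples make sense over
any cyclic or anticyclic operad $\PP$. This is the origin of balanced
infinitesimal bialgebras \cite{Ag}, and of pre-Lie, Poisson and Leibniz
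bialgebras \cite{Ba}, \cite{NB}, \cite{TS}. When $\PP$ is quadratic,
these structures are algebras over a quadratic dioperad $\Bi(\PP)$.
One would like Gan's theorem to say that $\Bi(\PP)$ is Koszul whenever
$\PP$ is. We show that this is false, and find exactly what must be
added.

The closest earlier work is due to Khoroshkin, who gave two sufficient
conditions. He studied the functor $\Theta$ which makes a cyclic operad
into a dioperad, and proved Koszulity when the cyclic operad (here the
dual $\PP^{!}$) has a quadratic Gr\"obner basis with caterpillar normal
forms; see \cite{K3} Theorem E. His criterion \cite{K2} Theorem A,
together with \cite{K1}, gives Koszulity when the enveloping algebras
of $\PP$-algebras have the PBW property.

Our main result, Theorem \ref{Thm:main}, assumes neither. For every
Koszul $\PP$, it splits the homology of the cobar complex into the
homologies of small complexes $\LL_{\pi}$ of undirected trees decorated
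by $\PP$ itself. It follows that $\Bi(\PP)$ is Koszul if and only if
$\PP$ is Koszul and the $\LL_{\pi}$ are exact in positive degrees.
We verify this for Lie, associative, commutative, Poisson, perm,
Leibniz and diassociative algebras by one argument. For perm algebras,
both of the earlier conditions fail.

For quasi-bialgebras, the desired statement is true as it stands: the
dioperad $\qBi(\PP)$ is Koszul for every Koszul $\PP$. The associative
case is a theorem of Takeda \cite{Ta}. Here we can also treat graphs of
all genera. The resolution of the dioperad extends to a resolution of
the properad if and only if the graph homology attached to $\PP$
vanishes in degrees greater than the loop order (Theorem \ref{Thm:q}).
As a consequence, the associative properad is not Koszul. This case was
left open in \cite{Ta}; Merkulov has obtained the analogous result for
two related properads, see \cite{Me}. For the properad of bialgebras we
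obtain only a sufficient condition (Theorem \ref{Thm:H}). It shows that
the properad of pre-Lie bialgebras is Koszul.

Definitions are collected in \S\ref{sec:1}. The main theorem and a
counterexample are in \S\ref{sec:2}, and the positive examples are in
\S\ref{sec:3}. Quasi-bialgebras are the subject of \S\ref{sec:4}, and
the properad of bialgebras is the subject of \S\ref{sec:5}.

\section{\bf Bialgebras}\label{sec:1}

\subsection{}
We work over a field $\k$ of characteristic $0$, with homological
grading. Trees and graphs are connected and have labelled legs. Their
vertices have valency at least $3$ unless otherwise stated. An
\emph{edge} is always an internal edge. Sums over graphs are understood
as coinvariants under isomorphisms.

Let $\PP$ be a cyclic operad ($\varepsilon=1$) or an anticyclic operad
($\varepsilon=-1$); see \cite{GeK}, \cite{C1}. We assume that
$\PP(0)=0$, $\PP(1)=\k$, and that each $\PP(n)$ is finite dimensional
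and placed in degree $0$. Thus we have spaces $\PP((S))$ for finite
sets $S$ with $|S|\geq 3$, and a composition along each oriented edge,
which is multiplied by $\varepsilon$ when the orientation is reversed.
We assume that $\PP$ is quadratic, with generators $E$ of any
valencies $\geq 3$ and relations $R$. Generators have \emph{weight} $1$.

Let $\oo(e)$ be the line in which the two orientations of an edge $e$
are basis vectors differing by the factor $-\varepsilon$. The bar
construction of $\PP$ is
\[ \B\PP((S))=\bigoplus_{T}\B_{T},\qquad
\B_{T}=\bigotimes_{v}s\PP((v))\otimes\bigotimes_{e}\oo(e), \]
where $T$ runs over trees with legs $S$ and $s$ has degree $1$.
The differential contracts edges. For an edge oriented from $v$ to $u$,
it takes $sp_{u}\otimes sp_{v}$ to $s(p_{u}\circ p_{v})$, and this does
not depend on the orientation. Cutting an edge $e$ defines a
decomposition map $\Delta$, with values in
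$\B\PP\otimes\B\PP\otimes\oo(e)$.

Let $\PP^{\ac}\subset\B\PP$ be the cycles among the trees decorated by
$E$. Then $\PP$ is Koszul if and only if this inclusion is a
quasi-isomorphism. If one leg is taken as a root, all these notions
become the usual ones for operads \cite{LV}.

\subsection{}
Divide the legs into $m$ outputs and $n$ inputs. A \emph{directed}
graph has a direction on each edge and no directed cycles, and each of
its vertices has an incoming and an outgoing half-edge.

The dioperad $\Bi(\PP)$ is generated by the spaces $E((S))$, for all
divisions of $S$ with $m,n\geq 1$. Each element of $R$ gives one
relation for each such division: replace every two-vertex tree by the
sum of its directed versions. A $\Bi(\PP)$-algebra structure on a
finite dimensional space $V$ is a $\PP$-algebra structure on
$V\oplus V^{*}$ for which the canonical $\varepsilon$-symmetric pairing
is invariant and $V$, $V^{*}$ are subalgebras. In particular,
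$\Bi(\Lie)$ is the dioperad of Lie bialgebras.

The dioperad $\qBi(\PP)$ of \emph{quasi-bialgebras} is defined in the
same way, except that $n=0$ is allowed and vertices need not have an
incoming half-edge. In this case only $V$ has to be a subalgebra.
The \emph{properads} of bialgebras and quasi-bialgebras have the same
generators and relations as the dioperads.

\subsection{}
Let $\CC$ be $\PP^{\ac}$ or $\B\PP$, and let $\Theta\CC$ be the
codioperad with $\Theta\CC(m,n)=\CC((S))$ for $m,n\geq1$. Its cobar
construction $\Omega\Theta\CC(m,n)$ is the sum, over directed trees, of
\[ \bigwedge_{v}\sigma_{v}\otimes\bigotimes_{v}\CC((v)), \]
where $\sigma_{v}$ is a symbol of degree $-1$. The directions
trivialize the lines $\oo(e)$. The differential is that of $\CC$ plus
the sum of all splittings of a vertex $v$ into an edge
$v'\rightarrow v''$. A splitting applies $\Delta$ and replaces
$\sigma_{v}$ by $\sigma_{v''}\sigma_{v'}$, as an odd derivation.

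Put $\D=\Omega\Theta\PP^{\ac}$. Let $\G$ be the complex defined by the
same formulas with directed graphs of any genus. It is the properadic
cobar construction of $\Theta\PP^{\ac}$, with all decompositions of
positive genus set to zero. Define $\D^{q}$ and $\G^{q}$ likewise for
quasi-bialgebras. In all four complexes,
\[ \textrm{degree}=\textrm{weight}-\textrm{number of vertices}\geq 0. \]
The weight $1$ and $2$ parts of $\PP^{\ac}$ are $sE$ and $s^{2}R$.
Hence $H_{0}\D=\Bi(\PP)$ and $H_{0}\D^{q}=\qBi(\PP)$, while $H_{0}\G$
and $H_{0}\G^{q}$ are the two properads. We call such a complex a
\emph{resolution} if it has no homology in positive degrees.

\begin{Lem}\label{Lem:quad}
Let $\Omega$ be one of these four complexes. Suppose that its homology
in positive degrees is spanned by classes with at least three vertices.
Then $H_{0}\Omega$ is Koszul if and only if $\Omega$ is a resolution.
\end{Lem}
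\begin{proof}
The dual of $\Omega$ is the bar construction of the dioperad or
properad dual to $\Theta\PP^{\ac}$. Bar homology with one vertex gives
the minimal generators, and with two vertices the minimal relations.
By hypothesis these have weights $1$ and $2$. So this dioperad or
properad is quadratic, and $\Omega$ is the cobar construction on the
Koszul dual of $H_{0}\Omega$.
\end{proof}

\section{\bf Homology of the cobar complex}\label{sec:2}

\subsection{}
A partition $\pi$ of the legs is \emph{mixed} if every block contains
an input and an output. A vertex is \emph{mixed} if it carries both an
input leg and an output leg, \emph{bare} if it carries no legs, and
\emph{pure} otherwise. For a mixed partition $\pi$, let
\[ \LL_{\pi}=\bigoplus_{T}\B_{T}, \]
summed over the undirected trees in which the sets of legs at the
non-bare vertices are the blocks of $\pi$. We grade $\LL_{\pi}$ by the
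number of bare vertices. Its differential is the part of the bar
differential which contracts edges with at least one bare end.

\begin{Thm}\label{Thm:main}
\emph{(a)} If $\PP$ is Koszul, then for $m,n\geq 1$ with $m+n\geq 3$
there is a weight preserving isomorphism
\[ H_{j}(\D(m,n))\cong\bigoplus_{\pi\ \mathrm{mixed}}H_{j}(\LL_{\pi}). \]
\emph{(b)} The dioperad $\Bi(\PP)$ is Koszul if and only if $\PP$ is
Koszul and $H_{j}(\LL_{\pi})=0$ for all $j>0$ and all mixed $\pi$.
\end{Thm}

The proof rests on a computation with a single tree.

\subsection{}
In this subsection, $T$ is a tree with at least one leg and with no
restriction on valencies. A \emph{cutting} of $T$ is a set of edges,
each with a direction. It divides $T$ into \emph{pieces}. It is
\emph{admissible} if every piece has an incoming and an outgoing
half-edge, legs included. An inadmissible cutting stays inadmissible
when more edges are cut.

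Let $K(T)$ be spanned by the admissible cuttings, each tensored with
the wedge product of its pieces, regarded as symbols of degree $-1$.
The differential $\partial$ cuts one more edge in all admissible ways.
If a piece $Z$ is cut into $Z'\rightarrow Z''$, then $Z$ is replaced by
$Z''\wedge Z'$, as an odd derivation.

Suppose that $T$ has no pure vertex, and order its mixed vertices as
$v_{1},\ldots,v_{k}$. Define
\[ z_{T}=\sum Z_{1}\wedge\cdots\wedge Z_{k}\ \in K(T). \]
The sum is over all divisions of $T$ into $k$ pieces with
$v_{i}\in Z_{i}$, and each cut edge is directed from the smaller index
to the larger. Similar sums over spanning forests are used in
\cite{Zi} and \cite{AWZ}.

\begin{Lem}\label{Lem:K}
If $T$ has a pure vertex, then $K(T)$ is acyclic. Otherwise $z_{T}$ is
a cycle, and its class is a basis of $H(K(T))$.
\end{Lem}
\begin{proof}
We first check that $\partial z_{T}=0$. A cutting which occurs in
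$\partial z_{T}$ has pieces $Z_{i}\ni v_{i}$ and one more piece $Z$,
made of bare vertices. Let $A$ be the set of $i$ with an edge
$Z_{i}\rightarrow Z$, and $B$ the set of $i$ with an edge
$Z\rightarrow Z_{i}$. Both are nonempty by admissibility. Merging $Z$
with $Z_{i}$ gives a term of $z_{T}$ exactly when $\max A<\min B$ and
$i$ is $\max A$ or $\min B$. These two terms contribute
$Z\wedge Z_{1}\wedge\cdots\wedge Z_{k}$ with opposite signs.

For the rest, we use induction on the number of vertices, the case of
one vertex being clear. Let $v$ be a vertex which meets only one edge
$e$, let $u$ be the other end of $e$, and let $T'$ be $T$ with $v$, its
legs and $e$ removed.

If $v$ is bare, then $e$ cannot be cut. So $K(T)=K(T')$, and
$z_{T}=z_{T'}$ when these are defined.

If $v$ is pure, then $e$ can be cut in only one direction. Cutting it
is a bijection from the admissible cuttings in which $e$ is uncut to
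those in which it is cut. So $K(T)$ is the cone of an isomorphism.

We may therefore assume that all such vertices $v$ are mixed. There are
at least two of them, so $T'$ has a leg. Define
$\rho:K(T)\rightarrow K(T')$ by $\rho(v\wedge\omega)=\omega$ if $e$ is
cut, in either direction, and the induced cutting of $T'$ is
admissible. Let $\rho$ be zero on all other cuttings. The two ways of
cutting $e$ appear in $\partial$ as $v\wedge Z$ and $Z\wedge v$, where
$Z$ is the piece containing $u$. It follows that
$\rho\partial=-\partial\rho$.

Filter by the number of cut edges in $T'$, and fix a cutting of $T'$
whose pieces other than $Z$ are admissible. The state in which $e$ is
uncut is always admissible. The state $v\rightarrow u$ is admissible if
and only if $Z$ has an outgoing half-edge in $T'$, and the state
$u\rightarrow v$ if and only if it has an incoming one. At least one of
these holds, because $T'$ has a leg. If only one holds, the graded
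piece is acyclic and the cutting of $T'$ is inadmissible. If both hold,
the graded piece is an injection $\k\rightarrow\k^{2}$, and $\rho$ maps
its cokernel isomorphically to the line of the given cutting. Hence
$\rho$ is a quasi-isomorphism. Finally, $\rho(z_{T})=\pm z_{T'}$ when
there is no pure vertex.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{Thm:main}]
(a) Since $\PP$ is Koszul, $\D\rightarrow\Omega\Theta\B\PP$ is a
quasi-isomorphism. Grafting the trees which decorate the vertices of a
directed tree gives one tree $T$ with an admissible cutting. Thus
\[ \Omega\Theta\B\PP(m,n)=\bigoplus_{T}\B_{T}\otimes K(T), \]
and the differential is the sum of $\partial$ and the contraction of
uncut edges. Choose an order on the blocks of each $\pi$, and define
\[ \iota:\bigoplus_{\pi}\LL_{\pi}\longrightarrow\Omega\Theta\B\PP(m,n),
\qquad \iota(x)=x\otimes z_{T}\quad\textrm{for $x\in\B_{T}$}. \]
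The degree of $x\otimes z_{T}$ is the number of bare vertices of $T$.

An uncut edge in a term of $z_{T}$ always has a bare end. If $e$ has a
bare end, then the terms of $z_{T}$ in which $e$ is uncut correspond
bijectively to the terms of $z_{T/e}$. Since $\partial z_{T}=0$, this
shows that $\iota$ is a chain map. Filter both sides by the number of
vertices of $T$. By Lemma \ref{Lem:K}, $\iota$ is a quasi-isomorphism
on the associated graded complexes. The filtrations are finite, so
$\iota$ is a quasi-isomorphism.

(b) The part of $\Bi(\PP)$ with one output is the operad $\PP$. So if
$\Bi(\PP)$ is Koszul, then $\PP$ is Koszul. Now let $\PP$ be Koszul.
A tree with $j>0$ bare vertices has at least three other vertices, so
its weight is at least $j+3$. By (a), every class of positive degree in
$\D$ has at least three vertices. Apply Lemma \ref{Lem:quad}.
\end{proof}

\begin{Cor}
Let $f(t)=\sum_{n\geq 1}\dim\PP(n)\,t^{n}/n!$, and let $t=t(x,y)$ be
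the power series without constant term which satisfies
\[ f(t+x+y)=f(t+x)+f(t+y). \]
If $\Bi(\PP)$ is Koszul, then
\[ \sum_{m,n\geq 1}\dim\Bi(\PP)(m,n)\,
\frac{x^{n}y^{m-1}}{n!\,(m-1)!}=f(x+t). \]
\end{Cor}
\begin{proof}
We compute the Euler characteristic of $\bigoplus\LL_{\pi}$, taking one
output as the root. Let $t$ count the branches above an edge, with a
sign $-1$ for each bare vertex. The first vertex of a branch is mixed
or bare, so
\[ t=\big(f(t+x+y)-f(t+x)-f(t+y)+f(t)\big)-\big(f(t)-t\big). \]
This determines $t$, and is the stated equation. The root vertex must
carry an input, so the total is $f(t+x+y)-f(t+y)=f(t+x)$.
\end{proof}

\subsection{}
The second condition in Theorem \ref{Thm:main}(b) is not automatic.

\begin{Cor}\label{Cor:no}
There is a binary Koszul cyclic operad $\PP$ for which $\Bi(\PP)$ is
not Koszul.
\end{Cor}
\begin{proof}
Let $\dim E\geq 4$, and put $\PP((S))=\mathrm{Sym}^{|S|-2}E$, with
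trivial actions of the symmetric groups and with multiplication as
composition. This is the operad of totally compatible commutative
products, which is Koszul \cite{GD}. Let $\pi$ have three blocks of
size two. Then $\LL_{\pi}$ vanishes in degrees $\geq2$. In degree $1$
there is one tree, a bare vertex joined to three mixed vertices, and it
contributes $E^{\otimes 4}$. Its three contractions are different
trees, and each multiplies the central factor by one of the others.
Hence $H_{1}(\LL_{\pi})=\bigwedge^{4}E\neq 0$.
\end{proof}

\section{\bf Free modules}\label{sec:3}

\subsection{}
For an operad $\QQ$, let $\partial^{j}\QQ(S)=\QQ(J\sqcup S)$, where $J$
is a fixed set with $j$ elements. Then $U=\partial\QQ$ is a twisted
associative algebra, and each $\partial^{j}\QQ$ is a left $U$-module,
by composition at the output. Evaluated on a vector space $V$, the
algebra $U$ is the enveloping algebra of the free $\QQ$-algebra on $V$.
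Its use in Koszul duality is due to Khoroshkin \cite{K1}, \cite{K2}.
The PBW property is the freeness of $U$ as a right $\QQ$-module. We
need a different kind of freeness.

Recall that the Hadamard product $\Perm\otimes\QQ$ has components
$(\Perm\otimes\QQ)(I)=\bigoplus_{i\in I}\QQ(I)$, so that an operation
has one distinguished input.

\begin{Thm}\label{Thm:free}
Let $\QQ$ be an operad such that $\partial^{2}\QQ$ is a free left
$\partial\QQ$-module. If $\PP$ is Koszul and its underlying operad is
$\QQ$ or $\Perm\otimes\QQ$, then $\Bi(\PP)$ is Koszul.
\end{Thm}
\begin{proof}
We have $\partial(U\otimes N)=(\partial U\otimes N)\oplus
(U\otimes\partial N)$ as left $U$-modules. By induction,
$\partial^{j}\QQ$ is free for all $j\geq 2$.

Fix $\pi$ and take one leg as the root. We mark one input at each
vertex of a tree in $\LL_{\pi}$. If $\PP=\Perm\otimes\QQ$, we mark the
distinguished input. If $\PP=\QQ$, we order the legs, and mark the
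input which leads to the smallest leg. In both cases the decorations
now lie in $\QQ$. When the edge from a child $c$ to its parent $p$ is
contracted, the new vertex has the mark of $c$ if this edge was marked,
and the mark of $p$ if it was not.

The \emph{depth} of a vertex is the number of unmarked edges between it
and the root. Let $\delta$ be the sum of the depths of the mixed
vertices. Contracting a marked edge preserves $\delta$. Contracting an
unmarked edge from $c$ to $p$ increases no depth, and lowers the depths
of $c$ and of all vertices in the unmarked branches of $c$. Either $c$
is mixed, or it has an unmarked branch, which contains a mixed vertex.
So $\delta$ drops. We filter by $\delta$; in the associated graded
complex only marked edges are contracted.

The marked edges divide the vertices into paths. Each path ends in a
vertex whose marked input is a leg. The graded differential preserves
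the following data for each path: its final leg, the sequence
$b_{1},\ldots,b_{r}$ of blocks along it, and the set $S$ of paths
attached to it by unmarked edges. When $\PP=\QQ$, the condition that
the marks lead to the smallest legs depends only on these data.
Hence, for fixed data, the graded complex is the tensor product over
the paths of the iterated normalized bar complexes
\[ B(\k,U,M_{1},U,M_{2},\ldots,U,M_{r})(S). \]
Here the bare vertices give the bar factors, and
$M_{i}=\partial^{j}\QQ$, with $j=|b_{i}|+1$ for $i<r$ and $j=|b_{r}|$
for $i=r$. For the path through the root, the initial terms $\k,U$ are
omitted and the root leg is removed from $b_{1}$.

Every $M_{i}$ which is preceded by $U$ has $j\geq 2$, and so is a free
left module. Working from left to right, we see that these complexes
have homology only in degree $0$. The same is then true of
$\LL_{\pi}$, and Theorem \ref{Thm:main} applies.
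\end{proof}

\subsection{}
The operads $\Com$, $\Ass$, $\Lie$ and $\Pois$ are cyclic \cite{GeK}.
The operads of perm, diassociative and Leibniz algebras are the
products of $\Perm$ with the first three, and they are anticyclic
\cite{C1}. All seven are Koszul \cite{LV}.

\begin{Cor}\label{Cor:seven}
For each of these seven operads, $\Bi(\PP)$ is Koszul.
\end{Cor}
\begin{proof}
The space $\partial^{2}\QQ(V)$ is the part of the free algebra on
$V\oplus\k x\oplus\k y$ which is linear in $x$ and in $y$. We check
that it is free over $U(V)$.

For $\Com$ it is $\mathrm{Sym}(V)xy$. For $\Ass$ it is the free
$T(V)$-bimodule on $xT(V)y\oplus yT(V)x$.

Let $L$ be the free Lie algebra on $V$ and $H=T(V)$ its enveloping
algebra. By Lazard elimination, the ideal generated by $x$ and $y$ in
the free Lie algebra is free on $Hx\oplus Hy$. So for $\Lie$ we get
$H\otimes H$ with the diagonal action, which is free because $H$ is a
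Hopf algebra. For $\Pois$, we have $U(V)=\mathrm{Sym}(L)\rtimes H$, and
the module is $\mathrm{Sym}(L)\otimes(H\otimes H)^{\oplus 2}$, the two
copies being the product and the bracket. It is induced from a free
$H$-module, hence free.
\end{proof}

{\bf Remark.} Neither of Khoroshkin's conditions holds for
$\PP=\Perm$. The identity $x(yz)=x(zy)$ shows that $\partial\Perm$ is
not a free right module. The dual operad is that of pre-Lie algebras.
Its dimension $n^{n-1}$ exceeds the number $2^{n-2}n!$ of caterpillar
monomials when $n$ is large.

\section{\bf Quasi-bialgebras}\label{sec:4}

\subsection{}
For $g\geq 0$ and a nonempty set $S$, let $\GC_{g}(S)$ be the sum, over
undirected graphs with legs $S$ and first Betti number $g$, of
\[ \bigwedge_{e}e\otimes\bigotimes_{v}\PP^{\ac}((v))\otimes
\bigotimes_{e}\oo(e). \]
Loops are allowed, and the edges are odd symbols. The differential
splits a vertex using $\Delta$, and multiplies on the left by $-e_{0}$,
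where $e_{0}$ is the new edge. We grade this graph complex by weight
minus the number of vertices. For binary $\PP$, degree $0$ consists of
the trivalent graphs. Choosing a root identifies $\GC_{0}$ with the
cobar construction of $\PP^{\ac}$.

\begin{Thm}\label{Thm:q}
Let $\PP$ be Koszul.\\
\emph{(a)} The dioperad $\qBi(\PP)$ is Koszul.\\
\emph{(b)} The complex $\G^{q}$ is a resolution of the properad of
quasi-bialgebras if and only if
\begin{equation}\label{eqn:bound}
H_{s}(\GC_{g}(S))=0\quad\textrm{for all $s>g\geq 1$ and all
$S\neq\emptyset$}.
\end{equation}
In that case the properad is Koszul.
\end{Thm}

For $\PP=\Lie$, the properad is Koszul by Gran{\aa}ker \cite{Gr}, and
closely related comparisons of oriented and undirected graph complexes
are proved in \cite{Zi}, \cite{AWZ}.

\subsection{}
Let $\Lambda$ be any finite graph with a base vertex $\infty$; here it
may be disconnected and have any valencies. In the exterior algebra on
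its edges, let $J(\Lambda)$ be spanned by the connected spanning sets
of edges. It is a complex under multiplication by
$\theta=\sum_{e}e$. Let $O(\Lambda)$ be spanned by the acyclic
orientations whose only sink is $\infty$, tensored with
$\bigwedge_{v\neq\infty}\sigma_{v}$. For such an orientation, let
$\theta_{v}$ be the sum of the edges leaving $v$, and put
\[ \phi\Big(\bigwedge_{v\neq\infty}\sigma_{v}\Big)
=\bigwedge_{v\neq\infty}\theta_{v}. \]
By acyclicity, every monomial on the right is a spanning tree. The
right side is a cycle, because $\theta=\sum\theta_{v}$. The next lemma
is a linear form of a count due to Greene-Zaslavsky \cite{GZ}.

\begin{Lem}\label{Lem:J}
The map $\phi:O(\Lambda)\rightarrow J(\Lambda)$ is a quasi-isomorphism.
\end{Lem}
\begin{proof}
If $\Lambda$ is disconnected, both sides vanish. If it has a loop, then
$O(\Lambda)=0$, and removing the loop is a contracting homotopy of
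$J(\Lambda)$. The case of a single vertex with no edges is clear.

Otherwise, choose an edge $e$ from a vertex $v$ to $\infty$. The sets
containing $e$ form a subcomplex $e\wedge J(\Lambda/e)$, with quotient
$J(\Lambda\setminus e)$. The orientations in which $e$ is the only edge
leaving $v$ span a copy of $O(\Lambda/e)$, with quotient
$O(\Lambda\setminus e)$. The map $\phi$ respects these two exact
sequences, so the lemma follows by induction on the number of edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:q}]
Fix $m\geq 1$, $n\geq 0$ and the genus $g$. For an undirected graph
$\Gamma$, let $\hat{\Gamma}$ be obtained by joining all outputs to a
new vertex $\infty$ and forgetting the inputs. Write
$C_{\Gamma}=\bigotimes_{v}\PP^{\ac}((v))\otimes\bigotimes_{e}\oo(e)$.
Then
\[ \G^{q}=\bigoplus_{\Gamma}O(\hat{\Gamma})\otimes C_{\Gamma}.
\qquad\textrm{Put}\quad
\J=\bigoplus_{\Gamma}J(\hat{\Gamma})\otimes C_{\Gamma}. \]
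We call the edges in a monomial of $J(\hat{\Gamma})$ \emph{chosen}, and
grade $\J$ by weight minus the number of chosen edges. The differential
of $\J$ is multiplication by $\theta$ plus the vertex splitting
$-e_{0}\wedge\Delta$. These two operators anticommute.

We claim that $\phi:\G^{q}\rightarrow\J$ is a chain map. Split $v$ into
$v'$ and $v''$, and write $\theta_{v}=\theta'+\theta''$ accordingly.
The two directions of $e_{0}$ contribute
\[ \theta''\wedge(e_{0}+\theta')+\theta'\wedge(e_{0}+\theta'')
=-e_{0}\wedge\theta_{v}. \]
If a direction creates a sink, its term on the left is zero. This
proves the claim. Filtering by the number of vertices and using Lemma
\ref{Lem:J}, we see that $\phi$ is a quasi-isomorphism.

Now filter $\J$ by the number of unchosen edges of $\hat{\Gamma}$. The
graded differential is the vertex splitting. The chosen edges inside
$\Gamma$ form connected subgraphs $\Gamma_{i}$, which together contain
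all its vertices. Let $\Gamma_{i}$ have genus $g_{i}$ and carry $a_{i}$
chosen outputs. Then $a_{i}\geq 1$, by connectedness in
$\hat{\Gamma}$. Regard the unchosen edges as pairs of legs. The graded
complex is then a sum of coinvariants, under finite groups, of tensor
products $\bigotimes_{i}\GC_{g_{i}}(S_{i})$ twisted by lines. If the
$i$-th factor is in degree $s_{i}$, the degree in $\J$ is
\begin{equation}\label{eqn:deg}
\sum_{i}(s_{i}-g_{i}+1-a_{i})\ \leq\ \sum_{i}(s_{i}-g_{i}).
\end{equation}

Since $\PP$ is Koszul, $\GC_{0}$ has homology only in degree $0$.
Taking $g=0$, we see that $\D^{q}$ is a resolution, and (a) follows
from Lemma \ref{Lem:quad}. If (\ref{eqn:bound}) holds, the same
argument applies to $\G^{q}$ in every genus.

Conversely, let $g$ be the least genus in which (\ref{eqn:bound})
fails, say for the set $S$. Declare one element of $S$ to be an output
and the others to be inputs. Then there is only one subgraph
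$\Gamma_{i}$. The subcomplex of $\J$ in which all edges are chosen is
$\GC_{g}(S)$, with degrees lowered by $g$. The other graded pieces
involve smaller genera, so by (\ref{eqn:deg}) they have no homology in
positive degrees. Hence
$H_{j}(\G^{q})\cong H_{j+g}(\GC_{g}(S))$ for all $j>0$, in this arity
and genus. So $\G^{q}$ is not a resolution.
\end{proof}

\subsection{}
The dioperad $\qBi(\Ass)$ is the dioperad $\mathscr{Y}^{(1)}$ of
\cite{Ta}.

\begin{Cor}\label{Cor:Y}
The properad of associative quasi-bialgebras is not Koszul.
\end{Cor}
\begin{proof}
Here $\GC_{g}(S)$ is a complex of ribbon graphs. It differs from the
modular envelope of the $A_{\infty}$ operad only by the line
$\det H_{1}(\Gamma)$ attached to each graph. By the ribbon graph
decomposition (see \cite{Co}), for $g\geq 1$ we have
\[ H_{s}(\GC_{g}(S))=\bigoplus_{\Sigma}
H_{s}(\mathrm{Mod}(\Sigma);\det H_{1}(\Sigma)). \]
The sum is over the types of compact connected oriented surfaces with
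first Betti number $g$ and with boundary points labelled by $S$, and
$\mathrm{Mod}(\Sigma)$ is the mapping class group fixing these points.

For $g=1$ the surface is an annulus, and the group is trivial or
$\mathbb{Z}$. So (\ref{eqn:bound}) holds in genus $1$. For $g=2$, take
a pair of pants with one point on each boundary circle. The group is
$\mathbb{Z}^{3}$ and acts trivially on $H_{1}(\Sigma)$. So
$H_{3}\neq 0$, and $\G^{q}$ is not a resolution.

By (\ref{eqn:deg}), a class of positive degree requires some
$g_{i}\geq 2$, and therefore at least three chosen edges. Under $\phi$,
the number of chosen edges is the number of vertices in $\G^{q}$. So
Lemma \ref{Lem:quad} applies.
\end{proof}

{\bf Remark.} The other $\mathscr{Y}^{(n)}$ arise by shifting the
degrees of the outputs. Apart from a regrading, this tensors the graph
complexes by a power of $\det H_{1}(\Gamma)$, which does not affect
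the argument.

\section{\bf The properad of bialgebras}\label{sec:5}

\subsection{}
For a $\PP$-algebra $A$, let $H_{j}(A)$ be the homology of the operadic
chain complex $\PP^{\ac}(A)$, graded by the weight in $\PP^{\ac}$; see
\cite{LV}. Thus $H_{0}$ records generators and $H_{1}$ records
relations.

\begin{Thm}\label{Thm:H}
Let $\PP$ be Koszul. Suppose that $H_{j}(F\times F')=0$ for all
$j\geq 2$ and all free $\PP$-algebras $F$, $F'$. Then $\G$ is a
resolution. Hence both the properad and the dioperad of
$\PP$-bialgebras are Koszul.
\end{Thm}
\begin{proof}
We begin with Kontsevich's path filtration, as in \cite{MaV}. Call an
edge \emph{thin} if it is the only output of its source or the only
input of its target. Splitting a vertex never increases the number of
directed paths from the inputs to the outputs. It preserves this number
exactly when the new edge is thin. Contracting a thin edge creates no
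directed cycle, and does not change whether any other edge is thin.
So the graded complex is a sum, over graphs without thin edges, of
coinvariants of $\bigotimes_{v}N(v)$. Here $N(m,n)$ is the complex of
directed trees with only thin edges. It suffices to show that $N(m,n)$
has homology only in degree $0$.

For $n=1$, it is the cobar construction of $\PP^{\ac}$. Let $n\geq 2$.
In a thin tree, every vertex preceding a vertex with several inputs has
one output, and every vertex following a vertex with several outputs
has one input. So there is a unique last vertex $c$ with several
inputs. The tree consists of $c$, trees with one output grafted to the
inputs of $c$, and trees with one input grafted to its outputs.

Fix an input leg $a$. Let $Z(X,Y)$ be the subquotient of $N$ in which
$a$ is attached to $c$, where $X$ is the set of other inputs and $Y$ is
the set of outputs. Filter $N$ by the number $r$ of vertices between
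$a$ and $c$. The graded complex is a sum of tensor products
\[ Z(X_{1},\{*\})\otimes\cdots\otimes Z(X_{r},\{*\})\otimes Z(X,Y), \]
with all the sets nonempty.

Take $a$ as the root of a tree in $Z(X,Y)$. The root vertex is
decorated by $\PP^{\ac}$, and each branch lies in the cobar
construction of $\PP^{\ac}$ and has its leaves entirely in $X$ or
entirely in $Y$. (The signs agree with the operadic ones after
rescaling by a sign for each edge directed away from the root.)
Since $\PP$ is Koszul, we may replace the branches by $\PP$. The result
is the part of the chain complex of $F(X)\times F(Y)$ which is
multilinear in $X\sqcup Y$, with degrees lowered by $1$. By hypothesis,
its homology is in degree $0$. So $\G$ is a resolution, as is its genus
$0$ part $\D$. Apply Lemma \ref{Lem:quad}.
\end{proof}

\subsection{}
For $\PP=\Lie$, the hypothesis is the K\"unneth formula, and we recover
the theorem of \cite{MaV}, \cite{Va}. The pre-Lie operad is anticyclic
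\cite{C1} and Koszul \cite{CL}.

\begin{Cor}
The properad and the dioperad of pre-Lie bialgebras are Koszul.
\end{Cor}
\begin{proof}
By \cite{CL}, the chain complex $C(A)$ of a pre-Lie algebra is
$A\otimes\bigwedge A$, the Chevalley-Eilenberg complex of its Lie
algebra with coefficients in $A$. Writing $CE$ for the complex with
trivial coefficients, we get
\[ C(F\times F')=\big(C(F)\otimes CE(F')\big)\oplus
\big(CE(F)\otimes C(F')\big). \]
If $F$ is free, then $C(F)$ has homology only in degree $0$. Moreover,
$F$ is free as a Lie algebra \cite{C2}, so $CE(F)$ has homology only in
degrees $0$ and $1$. Theorem \ref{Thm:H} applies.
\end{proof}

{\bf Remarks.} (1) Some hypothesis is needed in Theorem \ref{Thm:H}.
The dioperad $\Bi(\Ass)$ is Koszul by Corollary \ref{Cor:seven}, but
Merkulov has shown that the properad is not; see \cite{Me}.\\
(2) A different sufficient condition for properads is given in
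\cite{K2}. We have not checked whether it covers pre-Lie bialgebras.
We do not know a necessary and sufficient condition for the properad of
$\PP$-bialgebras to be Koszul.

{\footnotesize
\begin{thebibliography}{AWZ}

\bibitem[Ag]{Ag} M. Aguiar, \emph{On the associative analog of Lie
bialgebras}, J. Algebra 244 (2001).

\bibitem[AWZ]{AWZ} A. Andersson, T. Willwacher, M. \v{Z}ivkovi\'c,
\emph{Oriented hairy graphs and moduli spaces of curves},
arXiv:2005.00439.

\bibitem[Ba]{Ba} C. Bai, \emph{Left-symmetric bialgebras and an
analogue of the classical Yang-Baxter equation}, Commun. Contemp. Math.
10 (2008).

\bibitem[C1]{C1} F. Chapoton, \emph{On some anticyclic operads},
Algebr. Geom. Topol. 5 (2005).

\bibitem[C2]{C2} F. Chapoton, \emph{Free pre-Lie algebras are free as
Lie algebras}, Canad. Math. Bull. 53 (2010).

\bibitem[CL]{CL} F. Chapoton, M. Livernet, \emph{Pre-Lie algebras and
the rooted trees operad}, Int. Math. Res. Not. (2001).

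\bibitem[Co]{Co} K. Costello, \emph{The A-infinity operad and the
moduli space of curves}, arXiv:math/0402015; \emph{A dual version of
the ribbon graph decomposition of moduli space}, Geom. Topol. 11
(2007).

\bibitem[Ga]{Ga} W. L. Gan, \emph{Koszul duality for dioperads}, Math.
Res. Lett. 10 (2003), arXiv:math/0201074.

\bibitem[GeK]{GeK} E. Getzler, M. Kapranov, \emph{Cyclic operads and
cyclic homology}, in Geometry, topology, and physics, Int. Press, 1995.

\bibitem[GD]{GD} R. Gonz\'alez D'Le\'on, \emph{On the free Lie algebra
with multiple brackets}, Adv. in Appl. Math. 79 (2016).

\bibitem[Gr]{Gr} J. Gran{\aa}ker, \emph{Quantum BV-manifolds and Lie
quasi-bialgebras}, Differential Geom. Appl. 28 (2010).

\bibitem[GZ]{GZ} C. Greene, T. Zaslavsky, \emph{On the interpretation
of Whitney numbers through arrangements of hyperplanes, zonotopes,
non-Radon partitions, and orientations of graphs}, Trans. Amer. Math.
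Soc. 280 (1983).

\bibitem[K1]{K1} A. Khoroshkin, \emph{PBW property for associative
universal enveloping algebras over an operad}, arXiv:1807.05873.

\bibitem[K2]{K2} A. Khoroshkin, \emph{The properad of quadratic Poisson
structures is Koszul}, arXiv:2601.13921.

\bibitem[K3]{K3} A. Khoroshkin, \emph{Input/output coloring and
Gr\"obner basis for dioperads}, arXiv:2602.20069.

\bibitem[LV]{LV} J.-L. Loday, B. Vallette, \emph{Algebraic operads},
Springer, 2012.

\bibitem[MaV]{MaV} M. Markl, A. Voronov, \emph{PROPped-up graph
cohomology}, Progr. Math. 270 (2009).

\bibitem[Me]{Me} S. Merkulov, \emph{On dg properads of pre-CY
algebras}, arXiv:2607.10290.

\bibitem[NB]{NB} X. Ni, C. Bai, \emph{Poisson bialgebras}, J. Math.
Phys. 54 (2013).

\bibitem[Ta]{Ta} A. Takeda, \emph{Koszulity of a certain dioperad},
arXiv:2511.02829.

\bibitem[TS]{TS} R. Tang, Y. Sheng, \emph{Leibniz bialgebras, relative
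Rota-Baxter operators, and the classical Leibniz Yang-Baxter equation},
J. Noncommut. Geom. 16 (2022).

\bibitem[Va]{Va} B. Vallette, \emph{A Koszul duality for props}, Trans.
Amer. Math. Soc. 359 (2007).

\bibitem[Zi]{Zi} M. \v{Z}ivkovi\'c, \emph{Multi-directed graph
complexes and quasi-isomorphisms between them I: oriented graphs},
arXiv:1703.09605.

\end{thebibliography}
}

\end{document}
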